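\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Pk}{\mathbb P}
\newcommand{\Ok}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\af}{\mathfrak a}
\newcommand{\mf}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\reg}{reg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title[A sharp global Brian\c con-Skoda theorem]
{A sharp global Brian\c con-Skoda theorem for non-reduced varieties}
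\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal degree bound in the global
Brian\c con-Skoda-Huneke-Sznajdman theorem when the projective closure of the
variety is Cohen-Macaulay. For an arbitrary $n$-dimensional subscheme of
$\C^N$ and at least $n$ generators we find the optimal leading term.
The result is new already in $\C^n$, where the bound becomes
$\deg\Phi+d^{\min(m,n)}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an ideal $(a)=(a_1,\dots,a_m)$ of holomorphic germs at a point of an
$n$-dimensional complex manifold, and put
$$
\mu=\min(m,n).
$$
By the theorem of Brian\c con and Skoda, \cite{BS}, a germ $\phi$ lies in $(a)$
as soon as $|\phi|\le C|a|^\mu$. Huneke, \cite{Hun}, showed that this remains
true on a reduced singular space, with a larger exponent that does not depend on
$(a)$. On a non-reduced space the size of $\phi$ does not detect nilpotents.
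Sznajdman, \cite{Sz}, found that it is then enough to bound finitely many
derivatives $L_\alpha\phi$, where $L_\alpha$ are Noetherian operators. An
algebraic version of his theorem is due to Cid-Ruiz and Jeffries, \cite{CJ}.

The global problem asks for degree bounds. Let $V$ be an algebraic subvariety
of $\C^N$ of dimension $n\ge1$, by which we mean any closed subscheme, with
ideal $J_V$ and closure $X\subset\Pk^N$. Given polynomials $F_1,\dots,F_m$ of
degree at most $d$, where $d\ge1$, and a polynomial $\Phi$, one looks for
polynomials $Q_j$ of low degree such that
\begin{equation}\label{member}
\Phi-(F_1Q_1+\cdots+F_mQ_m)\in J_V .
\end{equation}
Let $f_j$ be the $d$-homogenization of $F_j$ and let $H=\{x_0=0\}$ be the
hyperplane at infinity. We write $c_\infty$ for the largest codimension in
$X_{red}$ of a distinguished variety of $(f_1,\dots,f_m)$ that lies in $H$, see
Section~\ref{polar}. Then $1\le c_\infty\le\mu$. If there is no such variety,
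every term with a factor $d^{c_\infty}$ is to be read as $0$. The regularity
$\reg X$ is recalled in Section~\ref{proj}.

\begin{thm}[Andersson, \cite{And}]\label{old}
If $V$ has pure dimension, then there are Noetherian operators $L_\alpha$ and a
number $\nu$ with the following property. Whenever all
$|L_\alpha\Phi|/|F|^\nu$ are locally bounded on $V_{red}$, one can solve
\eqref{member} with
$$
\deg(F_jQ_j)\le\max\big(\deg\Phi+\nu d^{c_\infty}\deg X_{red},\
(d-1)\min(m,n+1)+\reg X\big).
$$
\end{thm}

For reduced $V$ this is due to Andersson and Wulcan, \cite{AW2}. For $V=\C^n$,
where $\nu=\mu$, it goes back to Hickel, \cite{Hick}, and Ein and Lazarsfeld,
\cite{EL}. In all these results the local exponent $\nu$ reappears as a factor
in the degree bound, and on singular varieties $\nu$ can be arbitrarily large.

No such factor occurs in the Nullstellensatz. Koll\'ar, \cite{Koll}, obtained
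the bound $d^\mu$ in $\C^n$ for $d\ge3$ and $n\ge2$. For reduced $V$, Jelonek,
\cite{Jel}, obtained $d^\mu\deg X$ if $m\le n$ and twice this number if $m>n$.
Recently Li, Meng, Su and Zhu, \cite{LMSZ}, proved that on a Cohen-Macaulay $X$
the ideal sheaf $(f)$ contains the power $d^\mu\deg X$ of its radical. They also
obtained the corresponding B\'ezout identities when the homogeneous coordinate
ring is a Cohen-Macaulay domain. It is pointed out in \cite{AW2} that the factor
$\nu$ is what separates the Brian\c con-Skoda bound from Jelonek's. The purpose
of this paper is to find out what should stand in its place.

For an $n$-dimensional irreducible component $Z$ of $X_{red}$, let $s_Z$ be the
least integer such that $\J_Z^{s_Z}\subset\J_X$ at the generic point of $Z$, and
let
$$
\delta(X)=\sum_Z s_Z\deg Z .
$$
Then $\delta(X)\le\deg X$, with equality if $X$ is reduced. We include pure
dimension in the meaning of Cohen-Macaulay.

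\begin{thm}[Main Theorem]\label{main}
Let $V\subset\C^N$ be any algebraic subvariety of dimension $n\ge1$, possibly
with embedded or lower-dimensional components. There are finitely many
differential operators $L_\alpha$ with polynomial coefficients, reduced
subvarieties $V_\alpha\subset V_{red}$ with $L_\alpha J_V\subset J_{V_\alpha}$,
and numbers $\nu,\kappa,\delta_0,\dots,\delta_{n-1}$, all depending only on $V$,
with the following property. If
\begin{equation}\label{hyp}
|L_\alpha\Phi|/|F|^\nu\ \text{ is locally bounded on }V_\alpha
\text{ for each }\alpha,
\end{equation}
then \eqref{member} has a solution with
\begin{equation}\label{bound}
\deg(F_jQ_j)\le\max\big(\deg\Phi+\ell,\ (d-1)\min(m,n+1)+\reg X\big)
\end{equation}
for each of the values of $\ell$ below.

\smallskip\noindent
(i) For every $V$ one can take
$$
\ell=\delta(X)d^\mu+\sum_{i<n}\delta_i\,d^{\min(m,i)} .
$$

\noindent
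(ii) If $V$ is Cohen-Macaulay, one can take $\ell=\delta(X)d^\mu+\kappa$, and
also
\begin{equation}\label{fine}
\ell=\big(\delta(X)+(\mu-c_\infty)\deg X_{red}\big)d^{c_\infty}+\kappa .
\end{equation}
If $X$ is Cohen-Macaulay, then $\kappa=0$.

\smallskip\noindent
(iii) If $V$ is smooth, then (ii) holds with \eqref{hyp} replaced by the
condition that $|\Phi|/|F|^\mu$ is locally bounded on $V$.
\end{thm}

When $V$ has pure dimension one can take $V_\alpha=V_{red}$ and the operators
constructed in \cite{And}. For $d\ge2$ the value \eqref{fine} is at most
$\delta(X)d^\mu+\kappa$. For Cohen-Macaulay $X$ it is never larger than the term
$\nu d^{c_\infty}\deg X_{red}$ in Theorem~\ref{old}, whatever admissible $\nu$
is used there; see Remark~\ref{compare}.

\begin{ex}
Let $V=\C^n$ with $n\ge2$. Then $\reg X=1$, and
$(d-1)\min(m,n+1)+1\le d^\mu$. So if $|\Phi|/|F|^\mu$ is locally bounded, then
$\Phi=\sum F_jQ_j$ with
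$$
\deg(F_jQ_j)\le\deg\Phi+d^{\mu}.
$$
The earlier bound was $\deg\Phi+\mu d^\mu$. For $\Phi=1$ we recover Koll\'ar's
theorem for equal degrees, including the case $d=2$ settled in \cite{LMSZ}.
\end{ex}

\begin{ex}
For $m\ge n$ and any fixed $V$, part (i) gives
$\ell=\delta(X)d^n+O(d^{n-1})$. If the $F_j$ have no common zeros on $V$, this
removes the factor $2$ in Jelonek's bound asymptotically in $d$, with no
condition on the singularities.
\end{ex}

\begin{ex}\label{chain}
The bound $\deg\Phi+\delta(X)d^\mu$ is attained. We use a variant of the
classical example of Masser and Philippon, cf., \cite{Koll}. Let
$x_0,\dots,x_\mu,t$ be among the homogeneous coordinates on $\Pk^{n+1}$, and let
$X=\{x_\mu^s=0\}$, so that $\delta(X)=s$. Put $f_j=x_jt^{d-1}-x_{j-1}^d$ for
$j\le\mu$, and $f_j=0$ for $j>\mu$. The $F_j$ have no common zeros on $V$, so
every $\Phi$ satisfies \eqref{hyp}. Take $\Phi=t^b$. A solution to
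\eqref{member} of degree at most $\rho$, with $\rho\ge b$, gives
$x_0^{\rho-b}t^b\in(f_1,\dots,f_\mu,x_\mu^s)$. Restricting to a curve on which
$t=1$ and $x_j=x_0^{d^j}$, we get $\rho\ge b+sd^\mu$. The case $s=1$ is
$V=\C^n$.
\end{ex}

One might hope for the simpler value $\ell=\delta(X)d^{c_\infty}$. That is false
even for reduced Cohen-Macaulay $X$. In fact the coefficient in \eqref{fine} is
optimal for all values of the parameters.

\begin{thm}\label{sharp}
Let $1\le c\le\mu$ and $s\ge1$ be integers and let $\epsilon>0$. There is a $V$
of dimension at least $\mu$, with $X$ irreducible and Cohen-Macaulay and
$\delta(X)=s\deg X_{red}$, such that the following holds. For infinitely many
$d$ there are polynomials $F_1,\dots,F_\mu$ of degree $d$, with $c_\infty=c$ and
no common zeros on $V$, and polynomials $\Phi$ of every degree, such that each
solution to \eqref{member} has
$$
\max_j\deg(F_jQ_j)\ge\deg\Phi+(1-\epsilon)(s+\mu-c)\,d^{c}\deg X_{red}.
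$$
\end{thm}

\begin{remark}
The picture is not complete when $V$ is not Cohen-Macaulay. We do not know
whether the terms with $\delta_i$ can be omitted when $V$ has pure dimension.
For $m<n$ some of them have the same order as the main term, and for
$c_\infty<n$ Theorem~\ref{old} may give a better bound than (i). As in
\cite{And}, the exponent $\nu$ is not made explicit on singular varieties.
Finally, for $c<\mu$ the varieties in Theorem~\ref{sharp} are singular, and we
do not know whether the factor $\mu-c_\infty+1$ is needed in $\C^n$.
\end{remark}

The proofs in \cite{And,AW2} multiply $\Phi$ by so high a power of $x_0$ that
the local hypothesis holds at infinity as well, and this is where the factor
$\nu$ enters. We keep their general scheme: the obstruction to division is a
residue built from $f$ and a fixed residue $R$ of $X$, and $\reg X$ takes care
of the global cohomology. However, we use a different residue and annihilate it
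in a different way. We divide $R$ by generic combinations of the $f_j$, one at a
time, as in a Coleff-Herrera product, \cite{CH}. After each step we set aside
the part $S_k$ that lies in the zero set of $f$, as in the St\"uckrad-Vogel
algorithm, \cite{SV}. The pieces are linked by the identity
$$
f_kS_k=-DS_{k-1},
$$
where $D$ plays the role of $\bar\partial$. This identity can be exploited in
one way in $\C^N$, where the hypothesis on $\Phi$ is used, and in another way at
infinity, where only B\'ezout's theorem is needed. Cutting by one hypersurface
at a time and counting the degrees of the components at infinity is Koll\'ar's
strategy. Its combination with duality, in the case of radicals on
Cohen-Macaulay schemes, is found in \cite{LMSZ}, which is the work closest to
Lemma~\ref{first} below.

Section~\ref{prel} contains background. The residue $R$ is constructed in
Section~\ref{cocycle}, and Section~\ref{polar} contains the geometric estimates.
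Theorems~\ref{main} and~\ref{sharp} are proved in the last two sections.

\section{Preliminaries}\label{prel}

All sheaves are algebraic, and points are scheme-theoretic. The reduced ideal
sheaf of a closed set $A$ is denoted by $\J_A$, with $\J_\emptyset=\Ok$.

\subsection{Algebraic and projective spaces}\label{proj}
The closure $X$ is defined by the homogenization $J_X$ of $J_V$, and $x_0$ is a
non-zerodivisor on $\Ok_X=\Ok/\J_X$. As in \cite{And}, $\reg X$ is one more than
the Castelnuovo-Mumford regularity of $\C[x_0,\dots,x_N]/J_X$. We need two
consequences, see \cite[Chapter~4]{Eis2}:
\begin{equation}\label{vanish}
H^{r-1}(X,\Ok_X(t))=0\quad\text{if } r\ge2 \text{ and } t\ge\reg X-r,
\end{equation}
and every section of $\Ok_X(t)$ with $t\ge\reg X-1$ comes from a form of degree
$t$.

\subsection{Uniform bounds and Noetherian operators}
We use two theorems of Huneke, \cite[Theorems~4.12 and~4.13]{Hun}. Let $A$ be a
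finitely generated $\C$-algebra.

\smallskip\noindent
{\it Uniform Artin-Rees: If $M'\subset M$ are finite $A$-modules, there is a $k$
such that $I^{r+k}M\cap M'\subset I^rM'$ for all ideals $I$ and all $r$.}

\smallskip\noindent
{\it Uniform Brian\c con-Skoda: If $A$ is reduced, there is a $b\ge1$ such that
$\overline{I^b}\subset I$ for all ideals $I$.}

\smallskip
Integral closure commutes with localization. Hence for each reduced projective
variety $Z$ there is one number $b_Z$ that works in all local rings of $Z$. On a
reduced affine variety, $|\Psi|/|F|^r$ is locally bounded if and only if
$\Psi\in\overline{(F)^r}$, see \cite{LT}.

\begin{prop}\label{noether}
For every $V$ there are $L_\alpha$ and $V_\alpha$ as in Theorem~\ref{main}, and
a number $\nu_1$, such that for every $r\ge1$ and every tuple $F$, condition
\eqref{hyp} with $\nu=r+\nu_1$ implies that $\Phi\in(F)^r+J_V$.
\end{prop}

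\begin{proof}
For $V$ of pure dimension, and $V_\alpha=V_{red}$, this is
\cite[Corollary~B]{CJ}; it also follows from \cite[Theorem~1.2(i)]{And}. In
general, let $J_V=\bigcap J_\beta$ be a primary decomposition and collect the
operators for all the $J_\beta$. If $\nu_1$ is large, then
$\Phi\in(F)^{r+k}+J_\beta$ for each $\beta$, where $k$ is the uniform Artin-Rees
number of $\C[x]/J_V\subset\bigoplus\C[x]/J_\beta$. Thus $\Phi\in(F)^r+J_V$.
\end{proof}

On a smooth variety we use the multiplier ideals $\I(\af^k)$ of a generically
nonzero ideal $\af$ instead. They decrease with $k$ and contain
$\overline{\af^k}$. If $\af$ is integral over a subideal $(f_1,\dots,f_k)$, then
Skoda's theorem, see \cite[Section~9.6]{Laz}, says that
\begin{equation}\label{skoda}
\I(\af^k)=(f_1,\dots,f_k)\,\I(\af^{k-1}).
\end{equation}

\subsection{Some algebraic residue theory}\label{cousin}
The Cousin complex $(\K^\bullet,\partial)$ of $\Pk^N$ is an injective resolution
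of $\Ok$, see \cite[Chapter~IV]{Har}. The sheaf $\K^q$ is the direct sum, over
all points $w$ of codimension $q$, of the constant sheaves
$H^q_{\mf_w}(\Ok_w)$ on $\overline{\{w\}}$. Its sections are algebraic
counterparts of Coleff-Herrera currents with poles.

Let $E$ be locally free. A global section $\theta$ of $E\otimes\K^q$ is a finite
sum of components $\theta_w$, and $\theta_w$ is annihilated by a power of
$\mf_w$. We say that $\theta$ {\it lives on} a set $A$ if $\theta_w=0$ for all
$w\notin A$, and we put $\one_A\theta=\sum_{w\in A}\theta_w$. The following
facts are immediate.

\begin{itemize}
\item An ideal sheaf $\A$ annihilates $\theta$ if and only if $\A_w\theta_w=0$
for all $w$. In that case $\A$ annihilates $\one_A\theta$ and, since $\partial$
is $\Ok$-linear, also $\partial\theta$.
\item If $\theta$ lives on a closed set, then $\partial\theta$ lives on the same
set.
\item If $h$ is a form and $\theta$ lives on $\{h\ne0\}$, then there is a unique
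quotient $\theta/h$ that lives on $\{h\ne0\}$. It lives on the same points, and
has the same annihilator, as $\theta$.
\end{itemize}

\section{Global residue cocycles on $\Pk^N$}\label{cocycle}

Let $(E_\bullet,\beta)$ be a finite locally free resolution of $\Ok_X$ on
$\Pk^N$, and put
$$
\Cc^k=\bigoplus_q E_q\otimes\K^{q+k},\qquad
D=\beta+(-1)^q\partial\ \text{ on }E_q\otimes\K^\bullet .
$$
This is a bounded complex of injective sheaves, isomorphic to $\Ok_X$ in the
derived category. The global sections of $\Cc^\bullet(t)$ therefore compute
$H^\bullet(X,\Ok_X(t))$. We write $\theta_q$ for the part of $\theta$ with
values in $E_q$, and we let $p=N-n$. The section $R$ below replaces the residue
current of \cite{AW1}.

\begin{prop}\label{R}
One can choose $E_\bullet$, an integer $\kappa\ge0$ and a global section $R$ of
$\Cc^0(\kappa)$ such that $DR=0$, $\J_XR=0$, and the class of $R$ in
$H^0(X,\Ok_X(\kappa))$ is $x_0^\kappa$. One can always have $\kappa=0$. If $V$
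is Cohen-Macaulay, one can have $R=R_p$. If $X$ is Cohen-Macaulay, one can have
both.
\end{prop}

\begin{proof}
Since the $\Cc^k$ are injective, the isomorphism in the derived category is
induced by a chain map $\Ok_X\to\Cc^\bullet$. The image $R$ of $1$ has the
required properties with $\kappa=0$. As $R$ lives on $X$, we have $R_q=0$ for
$q<p$. If $X$ is Cohen-Macaulay, we take a resolution of length $p$, and then
$R=R_p$.

Assume now only that $V$ is Cohen-Macaulay. Over $\C^N$ there is a locally free
resolution $E'_\bullet$ of $\Ok_V$ of length $p$. Since $\C^N$ is affine, the
identity on $\Ok_V$ lifts to a chain map $E'_\bullet\to E_\bullet|_{\C^N}$.
Apply the preceding argument to $E'_\bullet$ over $\C^N$ and take the image. We
get a $D$-closed section $R'$ of $E_p\otimes\K^p$ over $\C^N$ that represents
$1$ and is annihilated by $\J_V$. Regard $R'$ as a section over $\Pk^N$ with the
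same components. Then $DR'$ lives on $H$, so $R=x_0^\kappa R'$ is $D$-closed for
large $\kappa$. Its class equals $x_0^\kappa$ on $V$, and hence on $X$.
\end{proof}

Fix such an $R$. The closures $Z$ of the finitely many points at which $R$ has a
nonzero component will be called the {\it strata}. They are irreducible
subvarieties of $X_{red}$, and those of codimension $q$ in $\Pk^N$ carry $R_q$.
For each stratum, choose $s_Z\ge1$ so that $\J_Z^{s_Z}$ annihilates the
corresponding component of $R$. If $\dim Z=n$, we can and do use the number
$s_Z$ from the introduction, because $\J_XR=0$. Put
\begin{equation}\label{strata}
\A_q=\prod_{\operatorname{codim}Z=q}\J_Z^{s_Z},\qquad
\delta_i=\sum_{\dim Z=i}s_Z\deg Z .
\end{equation}
Then $\A_qR_q=0$ and $\delta_n\le\delta(X)$.

\section{Polar varieties at infinity}\label{polar}

Let $\af$ be the ideal sheaf on $\Pk^N$ generated by $f_1,\dots,f_m$, and let
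$Z_f$ be its zero set. An invertible linear change of the $f_j$ affects neither
$\af$ nor our problem. We may therefore assume that the $f_j$ are {\it generic}
linear combinations of the given forms. By this we mean that the coefficients
are algebraically independent over a countable field over which the given forms
and the strata are defined. Each $f_j$ is then generic with respect to anything
that is constructed from the others.

Let $Z\not\subset Z_f$ be a stratum of dimension $i$. Its {\it polar varieties},
cf., \cite{GG}, are the reduced varieties
$$
\Gamma_k=\Gamma_k(Z)=\overline{(Z\setminus Z_f)\cap\{f_1=\cdots=f_k=0\}},
\qquad 0\le k\le m .
$$
For $1\le k\le\min(m,i)$ we put
$$
e_k=e_k(Z)=d\deg\Gamma_{k-1}-\deg\Gamma_k ,
$$
and for all other $k$ we put $e_k(Z)=0$. If instead $Z\subset Z_f$, then all
$\Gamma_k(Z)$ are empty. In that case we put $e_0(Z)=1$ if $Z\subset H$, and let
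all remaining $e_k(Z)$ be $0$.

Return to the case $Z\not\subset Z_f$. Let $Y\subset Z\times\Pk^{m-1}$ be the
closure of the graph of the given forms, so that $\pi\colon Y\to Z$ is the
blow-up along $\af$. The set $G=\pi^{-1}Z_f$ is empty or has pure dimension
$i-1$. The images of its irreducible components are the {\it distinguished
varieties} of $\af$ on $Z$; normalizing $Y$ does not change them. Those on
$X_{red}$ are the ones on its components. The fibres of $\pi$ have dimension
less than $m$, so a distinguished variety has codimension at most $m$.

The $f_j$ correspond to generic hyperplanes in $\Pk^{m-1}$. Let
$Y_k\subset Y$ be cut out by the first $k$ of them. If $A\subset Y_j$ is a closed
set that is defined without using $f_{j+1},\dots,f_k$, then
\begin{equation}\label{proper}
\dim(A\cap Y_k)\le\dim A-(k-j),
\end{equation}
where sets of negative dimension are empty.

\begin{lma}\label{geom}
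Let $Z\not\subset Z_f$ be a stratum of dimension $i$.

\smallskip\noindent
(a) $\Gamma_k$ is empty or has pure dimension $i-k$. At each of its generic
points we have $\J_{\Gamma_k}=\J_Z+(f_1,\dots,f_k)$, and $f_{k+1}\ne0$ if $k<m$.

\smallskip\noindent
(b) If $w\in Z\cap Z_f$ has codimension $k\le m$ in $Z$, then $\af\Ok_{Z,w}$ is
integral over $(f_1,\dots,f_k)$.

\smallskip\noindent
(c) If in addition $w\in H$, then $x_0^{e_k}\in(f_k)+\J_{\Gamma_{k-1}}$ at $w$.

\smallskip\noindent
(d) We have $e_k\ge0$, and $e_1+\cdots+e_c\le d^c\deg Z$ for
$c\le\min(m,i)$.
\end{lma}

\begin{proof}
By Bertini's theorem, $Y_k$ is empty or generically reduced of pure dimension
$i-k$, and by \eqref{proper}, $\dim(G\cap Y_k)<i-k$. Since $\pi$ is an
isomorphism outside $G$, we get $\pi(Y_k)=\Gamma_k$ and (a).

In (b), the closure of $w$ has dimension $i-k$, so $w\notin\pi(G\cap Y_k)$. Thus
$f_1,\dots,f_k$ generate $\af\Ok_Y$ over a neighbourhood of $w$, and (b) follows
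from the valuative criterion for integral dependence.

By (a), the divisor of $f_k$ on $\Gamma_{k-1}$ is $[\Gamma_k]+v_k$, where $v_k$
is an effective cycle supported in $Z_f$. By B\'ezout's theorem,
$\deg v_k=e_k$. If $w\notin\Gamma_{k-1}$, then (c) is trivial. Otherwise
$\Ok_{\Gamma_{k-1},w}/(f_k)$ is an Artinian local ring. Its length is the
coefficient of $w$ in $v_k$, and hence at most $e_k$. Since $x_0$ lies in its
maximal ideal, (c) follows. Finally,
$\sum_{k\le c}d^{c-k}e_k=d^c\deg Z-\deg\Gamma_c$, which gives (d).
\end{proof}

In codimension greater than $c_\infty$ the components of $v_k$ at infinity move
with the $f_j$. This makes it possible to use a relation on a larger polar
variety, with a smaller bound for the exponent.

\begin{lma}\label{moving}
Let $Z\not\subset Z_f$ be a stratum of dimension $i$, and let
$1\le c\le k\le\min(m,i)$. Assume that all distinguished varieties on $Z$ that
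lie in $H$ have codimension at most $c$. If
$w\in\Gamma_{k-1}\cap Z_f\cap H$ has codimension $k$ in $Z$, then
\begin{equation}\label{rel}
x_0^{e_c}\in(f_k)+\J_{\Gamma_{c-1}}\quad\text{at }w .
\end{equation}
If no distinguished variety lies in $H$, then there is no such point $w$.
\end{lma}

\begin{proof}
Let $G_\infty$ be the union of the components of $G$ that are mapped into $H$.
Let $G'$ be the intersection of $\pi^{-1}H$ with the union of the other
components, so that $\dim G'\le i-2$. Choose $y\in Y_{k-1}$ over $w$. Then
$y\in G_\infty\cup G'$, and the closure of $y$ has dimension at least $i-k$. By
\eqref{proper}, $\dim(G'\cap Y_{k-1})<i-k$, so $y\in G_\infty$. This proves the
last statement.

We claim that $\pi$ is generically finite on each component of
$G_\infty\cap Y_{c-1}$. Let $W$ be a component of $G_\infty$. The pairs $(z,h)$,
where $z\in W$ and $h$ is a $(c-1)$-tuple of linear forms on $\Pk^{m-1}$ that
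vanish at $z$, form a vector bundle over $W$, and hence an irreducible variety.
The pairs that are isolated in their fibre under $(z,h)\mapsto(\pi(z),h)$ form
an open subset. This subset is nonempty, because a general fibre of $\pi|_W$ is
a subvariety of $\Pk^{m-1}$ of dimension at most $c-1$. For generic $h$ its
complement therefore meets $W\cap\{h=0\}$ in a set of dimension less than $i-c$.
All components of $W\cap\{h=0\}$ have dimension $i-c$, so the claim follows.

Let $B$ be the closed set of points of $\Gamma_{c-1}\cap Z_f\cap H$ at which
\eqref{rel} fails. Interchanging $f_c$ and $f_k$ does not change the number
$e_c$. So Lemma~\ref{geom}(c), with $f_k$ in the role of $f_c$, shows that
$\dim B<i-c$. By the claim, the set
$$
A=\pi^{-1}B\cap G_\infty\cap Y_{c-1}
$$
also has dimension less than $i-c$. It is defined without using
$f_c,\dots,f_{k-1}$, so $\dim(A\cap Y_{k-1})<i-k$ by \eqref{proper}. Hence
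$y\notin A$, that is, $w\notin B$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We keep $R$ and the generic forms $f_j$ from the previous sections, and we put
$$
\B_{k,q}=\prod_{\operatorname{codim}Z=q}\J_{\Gamma_k(Z)}^{s_Z},
$$
where the product is over strata. Let $U=\Pk^N\setminus Z_f$.

\subsection{The residues $S_k$}
Put $T_0=\one_UR$ and $S_0=\one_{Z_f}R$, and for $1\le k\le m$ define
successively
\begin{equation}\label{def}
u_k=T_{k-1}/f_k,\qquad T_k=\one_UDu_k,\qquad S_k=\one_{Z_f}Du_k .
\end{equation}
Thus $T_k$ and $S_k$ are sections of $\Cc^k(\kappa-kd)$. The components of
$T_{k,q}$ and $S_{k,q}$ sit at points of codimension $q+k$ in $\Pk^N$.

\begin{lma}\label{zigzag}
The sections \eqref{def} are well defined and annihilated by $\J_X$. Moreover:

\smallskip\noindent
(a) $f_jT_k=0$ for $j\le k$, and $f_ju_k=0$ and $f_jS_k=0$ for $j<k$. For
$k\ge1$,
\begin{equation}\label{key}
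f_kS_k=-DS_{k-1}.
\end{equation}

\noindent
(b) $\A_q$ annihilates $T_{k,q}$ and $S_{k,q}$. The ideal $\B_{k,q}$ annihilates
$T_{k,q}$, and $\B_{k-1,q}$ annihilates $S_{k,q}$ if $k\ge1$.

\smallskip\noindent
(c) $T_m=0$, and $S_k=0$ for $k>\mu$.
\end{lma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Assume that (a) and (b)
hold for $k-1$. Then $T_{k-1,q}$ lives on points of $U$ of codimension $q+k-1$
at which $\A_q$ and $f_1,\dots,f_{k-1}$ vanish. These are generic points of the
varieties $\Gamma_{k-1}(Z)$. By Lemma~\ref{geom}(a), $f_k$ does not vanish at
any of them, so $u_k$ is defined. Like $T_{k-1}$, the sections $u_k$, $T_k$ and
$S_k$ are annihilated by $\J_X$ and $f_1,\dots,f_{k-1}$.

Since $T_{k-1}+S_{k-1}$ is $D$-closed,
$$
f_k(T_k+S_k)=D(f_ku_k)=DT_{k-1}=-DS_{k-1}.
$$
The right hand side lives on $Z_f$. This gives $f_kT_k=0$ and \eqref{key}.

In particular $Du_k$ lives on $\{f_k=0\}$, whereas $\beta u_k$ lives on
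$\{f_k\ne0\}$. Therefore
$$
T_{k,q}+S_{k,q}=(-1)^q\one_{\{f_k=0\}}\partial u_{k,q}.
$$
So every ideal that annihilates $T_{k-1,q}$ also annihilates $T_{k,q}$ and
$S_{k,q}$. This applies to $\A_q$ and $\B_{k-1,q}$.

Now let $T_{k,q}$ have a nonzero component at $w$, and let $Z$ be a stratum of
codimension $q$. Either $w\notin Z$, or $w$ is a generic point of $\Gamma_k(Z)$.
In both cases $\J_{\Gamma_k(Z)}=\J_Z+(f_1,\dots,f_k)$ at $w$. Hence
$\B_{k,q}\subset\A_q+(f_1,\dots,f_k)$ at $w$, and (b) follows.

Finally, $T_m$ lives on $U$ and is annihilated by $\af$, so it vanishes. For
$k>n$ and $q\ge p$ there are no points of codimension $q+k$, so $S_k=0$.
\end{proof}

\begin{lma}\label{divide}
Let $\rho\ge(d-1)\min(m,n+1)+\reg X$, and let $\psi$ be a form of degree
$\rho-\kappa$ such that $\psi S_k=0$ for all $k$. Then there are forms $q_j$ of
degree $\rho-d$ such that $x_0^\kappa\psi=\sum f_jq_j$ on $X$.
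\end{lma}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\C^m$, and let
$\iota_f$ be contraction with $f$. On the spaces
$\Lambda^r\C^m\otimes\Gamma(\Pk^N,\Cc^\bullet(\rho-rd))$ put
$\nabla=\iota_f+(-1)^rD$, so that $\nabla^2=0$. By Lemma~\ref{zigzag}(a),
$$
\iota_f(\varepsilon_k\wedge\cdots\wedge\varepsilon_1\otimes\psi u_k)
=\varepsilon_{k-1}\wedge\cdots\wedge\varepsilon_1\otimes\psi T_{k-1}.
$$
By hypothesis, $D(\psi u_k)=\psi T_k$ and $\psi T_0=\psi R$. Since $T_m=0$, a
suitable choice of signs in
$$
u=\sum_{k=1}^m\pm\,\varepsilon_k\wedge\cdots\wedge\varepsilon_1\otimes\psi u_k
$$
gives $\nabla u=\psi R$.

Suppose that the part of $u$ of highest exterior degree has degree $r\ge2$. This
part is $D$-closed, so its coefficients define classes in
$H^{r-1}(X,\Ok_X(\rho-rd))$. The group vanishes, by \eqref{vanish} if $r\le n+1$
and for dimension reasons otherwise. We can therefore remove that part by
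subtracting a $\nabla$-exact element from $u$. After finitely many steps, $u$
has exterior degree $1$, and then $Du=0$ and $\iota_fu=\psi R$. Passing to
cohomology we get $x_0^\kappa\psi=\sum f_jq_j$ with
$q_j\in H^0(X,\Ok_X(\rho-d))$. As $\rho-d\ge\reg X-1$, the $q_j$ come from
forms.
\end{proof}

\subsection{The residues in $\C^N$}

\begin{lma}\label{affine}
There is a number $\nu_0$, depending only on $R$, such that
$\af^{\nu_0}S_k=0$ for all $k$. If $V$ is smooth, $R=R_p$ and $|\Phi|/|F|^\mu$
is locally bounded on $V$, then $\Phi S_k=0$ in $\C^N$ for all $k$.
\end{lma}

\begin{proof}
Let $b=\sum s_Zb_Z$, where the sum is over all strata and $b_Z$ is the uniform
Brian\c con-Skoda number. We show that $\af^{(k+1)b}S_k=0$. One can then take
$\nu_0=(n+1)b$.

The components of $S_0$ belong to strata $Z\subset Z_f$, so $\af^bS_0=0$. Let
$k\ge1$, and let $\theta$ be the component of $S_{k,q}$ at a point $w\in Z_f$.
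For every stratum $Z$ of codimension $q$ we have
$$
\af^{b_Z}\subset(f_1,\dots,f_k)+\J_Z\quad\text{at }w .
$$
This is trivial if $w\notin Z$ or $Z\subset Z_f$, and otherwise it follows from
Lemma~\ref{geom}(b). Taking products, we get
$\af^b\subset(f_1,\dots,f_k)+\A_q$ at $w$. Now $\A_q$ and $f_1,\dots,f_{k-1}$
annihilate $\theta$, so $\af^b\theta\subset\Ok_wf_k\theta$. By \eqref{key} and
induction, $\af^{kb}f_k\theta=0$. This proves the first statement.

If $V$ is smooth, its components are disjoint, and the $S_k$ are sections of
$\Ok_V$-modules over $\C^N$. On a component that lies in $Z_f$ the function
$\Phi$ vanishes, and there is nothing to prove. On any other component $S_0=0$.
By Lemma~\ref{geom}(b) we can apply \eqref{skoda} at each point where $S_k$ has
a nonzero component. Together with Lemma~\ref{zigzag}(a) and induction, this
gives
$$
\I(\af^k)S_k=\I(\af^{k-1})f_kS_k=\I(\af^{k-1})DS_{k-1}=0 .
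$$
Since $\Phi\in\overline{\af^\mu}\subset\I(\af^k)$ for $k\le\mu$, the second
statement follows.
\end{proof}

\subsection{The residues at infinity}
In this subsection $\phi$ is a form such that $\phi S_k=0$ in $\C^N$ for all
$k$. Put
$$
\ell_k=\sum_Zs_Z\big(e_0(Z)+\cdots+e_k(Z)\big).
$$

\begin{lma}\label{first}
We have $x_0^{\ell_k}\phi S_k=0$ for all $k$.
\end{lma}

\begin{proof}
The section $\phi S_0$ lives on generic points of strata $Z\subset Z_f\cap H$,
so it is annihilated by $x_0^{\ell_0}$. Let $k\ge1$, and let $\theta$ be the
component of $x_0^{\ell_{k-1}}\phi S_{k,q}$ at a point $w$. We may assume that
$w\in Z_f\cap H$. By \eqref{key} and induction, $f_k\theta=0$, and by
Lemma~\ref{zigzag}(b), $\B_{k-1,q}\theta=0$. Lemma~\ref{geom}(c) gives
$$
x_0^{e_k(Z)}\in(f_k)+\J_{\Gamma_{k-1}(Z)}\quad\text{at }w
$$
for each stratum $Z$ of codimension $q$, trivially so if
$w\notin\Gamma_{k-1}(Z)$. Taking products, we get
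$x_0^{\ell_k-\ell_{k-1}}\in(f_k)+\B_{k-1,q}$ at $w$. Thus
$x_0^{\ell_k-\ell_{k-1}}\theta=0$.
\end{proof}

When all strata have dimension $n$, the steps after step $c_\infty$ cost less.

\begin{lma}\label{second}
Assume that $R=R_p$. If no distinguished variety lies in $H$, then $\phi S_k=0$
for all $k$. Otherwise, let $c=c_\infty$ and $e=\max_Ze_c(Z)$. Then
$x_0^{\ell_c+(\mu-c)e}\phi S_k=0$ for all $k$.
\end{lma}

\begin{proof}
The strata are now components of $X_{red}$, so none of them lies in $H$, and
$\phi S_0=0$. For $k\ge1$, the section $S_k$ lives on points of $Z_f$ that
belong to some $\Gamma_{k-1}(Z)$ and have codimension $k$ in $Z$. So the first
statement follows from the last part of Lemma~\ref{moving}.

For the second statement, let $\psi=x_0^{\ell_{c-1}}\phi$. By
Lemma~\ref{first}, $\psi S_k=0$ for $k<c$. Write $\N_Z=\J_{\Gamma_{c-1}(Z)}$.
For a multi-index $j=(j_Z)$ with $0\le j_Z\le s_Z$, put
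$$
\N^j=\prod_Z\N_Z^{j_Z},\qquad
\lambda(k,j)=(k-c)e+\sum_Z(s_Z-j_Z)e_c(Z).
$$
We claim that
\begin{equation}\label{claim}
x_0^{\lambda(k,j)}\psi\,\N^jS_k=0,\qquad c\le k\le\mu .
\end{equation}
The lemma follows by taking $j=0$, since
$\ell_{c-1}+\lambda(k,0)\le\ell_c+(\mu-c)e$.

We prove \eqref{claim} by induction on $k$ and, for fixed $k$, by descending
induction on $\sum j_Z$. Let $\theta$ be the component of $S_k$ at a point $w$,
which we may assume lies in $Z_f\cap H$. Suppose first that $j_Z=s_Z$ for all
$Z$ such that $w\in\Gamma_{k-1}(Z)$. Since $\N_Z\subset\J_{\Gamma_{k-1}(Z)}$, we
then have $\N^j\subset\B_{k-1,p}$ at $w$, and so $\N^j\theta=0$.

Otherwise, choose $Z$ with $w\in\Gamma_{k-1}(Z)$ and $j_Z<s_Z$, and let $j'$ be
obtained from $j$ by increasing $j_Z$ by one. By Lemma~\ref{moving},
$x_0^{e_c(Z)}\in(f_k)+\N_Z$ at $w$. Since
$\lambda(k,j)=\lambda(k,j')+e_c(Z)$, it follows that
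$$
x_0^{\lambda(k,j)}\psi\,\N^j\theta\ \subset\
x_0^{\lambda(k,j')}\psi\,\N^{j'}\theta+
x_0^{\lambda(k,j')}\psi\,\N^jf_k\theta .
$$
The first term vanishes by the descending induction. By \eqref{key}, $f_k\theta$
is a component of $-DS_{k-1}$. If $k=c$, the second term vanishes because
$\psi S_{c-1}=0$. If $k>c$, it vanishes by \eqref{claim} for $k-1$, because
$\lambda(k,j')\ge\lambda(k-1,j)$.
\end{proof}

\subsection{End of proof of Theorem~\ref{main}}
For (i) we use a section $R$ as in Proposition~\ref{R} with $\kappa=0$, and we
define $\delta_i$ by \eqref{strata}. For (ii) and (iii) we use one with $R=R_p$.
Let $\nu_0$ be as in Lemma~\ref{affine} for both choices. Take $L_\alpha$,
$V_\alpha$ and $\nu_1$ from Proposition~\ref{noether}, and put
$\nu=\nu_0+\nu_1$. None of these data depend on $F$ or $\Phi$.

Let $\phi$ be the homogenization of $\Phi$. If \eqref{hyp} holds, then
$\Phi\in(F)^{\nu_0}+J_V$. Since $\J_X$ and $\af^{\nu_0}$ annihilate $S_k$, we
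get $\phi S_k=0$ in $\C^N$ for all $k$. In case (iii) the same conclusion is the
second part of Lemma~\ref{affine}.

By Lemma~\ref{first}, $x_0^{\ell_\mu}\phi$ annihilates all the $S_k$, and by
Lemma~\ref{geom}(d),
$$
\ell_\mu\le\sum_Zs_Z\,d^{\min(m,\dim Z)}\deg Z
\le\delta(X)d^\mu+\sum_{i<n}\delta_id^{\min(m,i)} .
$$
If $R=R_p$, there are no strata of dimension less than $n$, and the last sum is
absent. In that case we can also use Lemma~\ref{second}. With $c=c_\infty$,
Lemma~\ref{geom}(d) gives
$$
\ell_c+(\mu-c)e\le\big(\delta(X)+(\mu-c)\deg X_{red}\big)d^c .
$$
So for each value of $\ell$ in the theorem, $x_0^{\ell-\kappa}\phi$ annihilates
all the $S_k$, where $\kappa$ is the twist of the section $R$ being used.

Let $\rho$ be the right hand side of \eqref{bound}, and apply
Lemma~\ref{divide} to $\psi=x_0^{\rho-\deg\Phi-\kappa}\phi$. We obtain
$$
x_0^{\rho-\deg\Phi}\phi=f_1q_1+\cdots+f_mq_m\quad\text{on }X,
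$$
with forms $q_j$ of degree $\rho-d$. Returning to the original generators and
setting $x_0=1$, we get \eqref{member} and \eqref{bound}.\qed

\section{Proof of Theorem~\ref{sharp}}

The case $c=\mu$ is Example~\ref{chain}, so assume that $a:=\mu-c+1\ge2$. The
idea is to place a system like the one in that example inside a determinantal
variety, on which its zero set has smaller codimension.

Fix $r\ge2$ and take homogeneous coordinates
$x_0,\dots,x_{\mu-1},t,p_1,\dots,p_a,y$. Consider the forms of degree $r$
$$
g_i=x_{c-1+i}\,t^{r-1}-x_{c-2+i}^r\quad(1\le i<a),\qquad
g_a=x_{\mu-1}^r-(g_1+\cdots+g_{a-1}).
$$
Their common zero set is $\{x_{c-1}=\cdots=x_{\mu-1}=0\}$. Let $X$ be defined by
$$
y^s=0,\qquad g_ip_j=g_jp_i\quad(1\le i<j\le a).
$$
In $\{y=0\}\cong\Pk^{\mu+a}$ the second group of equations defines the locus
where a $2\times a$ matrix drops rank. Its part where $g\ne0$ is smooth and
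irreducible of dimension $\mu+1$, and its part where $g=0$ has dimension $\mu$.
The locus therefore has the expected codimension $a-1$, so it is Cohen-Macaulay,
irreducible and reduced. By the Porteous formula, see
\cite[Section~14.4]{Ful},
\begin{equation}\label{degree}
\deg X_{red}=1+r+\cdots+r^{a-1}<\frac{r^{a-1}}{1-1/r}.
\end{equation}
Thus $X$ is Cohen-Macaulay of dimension $n=\mu+1$, it is the closure of
$V=X\setminus H$, and $\delta(X)=s\deg X_{red}$.

For $h\ge2$ let $d=rh$, and take the $\mu$ forms
$$
f_j=x_jt^{d-1}-x_{j-1}^d\quad(1\le j<c),\qquad
f_c=g_1^h-yt^{d-1},\qquad
f_{c-1+i}=g_i^h\quad(2\le i\le a).
$$
Their zero set on $X_{red}$ is the linear space $\Lambda=\{x=0,\ y=0\}$. It lies
in $H$ and has codimension $c$ in $X_{red}$, and it is a distinguished variety.
Where some $p_i\ne0$, all the $g_j$ are multiples of $g_i$, so the ideal $(f)$
on $X_{red}$ is locally generated by $c$ elements. A distinguished variety that
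meets $\{p\ne0\}$ therefore has codimension at most $c$. The only remaining
point of $\Lambda$ has codimension $\mu+1>m$, so it is not distinguished. Hence
$c_\infty=c$.

Let $\Phi=t^b$, and suppose that \eqref{member} has a solution of degree at most
$\rho$, with $\rho\ge b$. Homogenize, and substitute $t=1$, $p=0$,
$x_j=x_0^{d^j}$ for $j<c$, and $y=g_1^h$. We find that
\begin{equation}\label{local}
x_0^{\rho-b}\in I:=(g_1^{sh},g_2^h,\dots,g_a^h)
\end{equation}
in the local ring $\C\{x_0,x_c,\dots,x_{\mu-1}\}$, in which $g_1,\dots,g_a$ is a
regular sequence. Put $\xi=x_0^{d^{c-1}}$. Modulo $(g_1,\dots,g_{a-1})$ we have
$x_{\mu-1}\equiv\xi^{r^{a-1}}$. Since $r\ge2$, it follows that
$x_{\mu-1}^r-\xi^{r^a}\in\mf\cdot(g_1,\dots,g_{a-1})$. By the definition of
$g_a$ we conclude that
$$
\xi^{r^a}=\gamma_1g_1+\cdots+\gamma_ag_a,
$$
where all the $\gamma_i$ are units. Let $M=(sh-1)+(a-1)(h-1)$. Modulo $I$, the
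$M$th power of this sum is a unit times $g_1^{sh-1}(g_2\cdots g_a)^{h-1}$, which
is not in $I$ because $g$ is a regular sequence. So \eqref{local} and
\eqref{degree} give
$$
\rho-b>Mr^ad^{c-1}\ge(s+a-1)(h-1)r^ad^{c-1}
>\Big(1-\frac1r\Big)\Big(1-\frac1h\Big)(s+\mu-c)\,d^c\deg X_{red}.
$$
The theorem follows by fixing a large $r$ and taking all large $h$.\qed

\begin{remark}\label{compare}
Let $V$ have pure dimension and let $s=\max_Zs_Z$. Every integer $\nu$ for which
Theorem~\ref{old} holds satisfies $\nu\ge n+s-1$, whatever operators are used.
Consequently
$$
\delta(X)+(\mu-c_\infty)\deg X_{red}\le(n+s-1)\deg X_{red}\le\nu\deg X_{red}.
$$

To see this, take a component $Z$ with $s_Z=s$, and a polynomial $y$ that
vanishes on $Z$ such that $y^{s-1}\ne0$ in $\Ok_V$ at the generic point of $Z$.
(If $s=1$, take $y=0$ and read $y^0$ as $1$.) Such a $y$ exists, since powers of
linear forms span each symmetric power. At a general closed point $x$ of $Z$,
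choose affine functions $\xi_1,\dots,\xi_n$ that are local coordinates on $Z$.
In $\Ok_{V,x}$ they form a regular sequence, $y^s=0$, and
$y^{s-1}\notin(\xi)$. Put
$$
F=(\xi_1^K-y,\xi_2^K,\dots,\xi_n^K),\qquad
\Phi=\xi_1^{sK-1}(\xi_2\cdots\xi_n)^{K-1}.
$$
If $\Phi$ were in $(F)$ at $x$, multiplication by
$P=\sum_{j<s}y^j\xi_1^{K(s-1-j)}$ would give
$P\Phi\in(\xi_1^{sK},\xi_2^K,\dots,\xi_n^K)$. Then $P\in(\xi)$, and so
$y^{s-1}\in(\xi)$, a contradiction. On the other hand, $\Phi$ vanishes to order
$(n+s-1)K-n$ at $x$, while $|F|\sim|\xi|^K$ on $V_{red}$ near $x$. For large $K$
the quotients $|L_\alpha\Phi|/|F|^{n+s-2}$ are therefore bounded near $x$. They
become locally bounded on all of $V_{red}$ if we multiply $\Phi$ by a high power
of a polynomial that vanishes at all the other common zeros of $F$ on $V$ but
not at $x$. So the conclusion of Theorem~\ref{old} fails for $\nu\le n+s-2$.
\end{remark}

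\end{document}
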